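\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,stmaryrd}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\car}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]

\title[Poisson statistics for resonances at all scales]{Poisson statistics at all scales for the resonances of large one-dimensional random systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

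\begin{document}

\begin{abstract}
We study the resonances of a large sample of the one-dimensional Anderson model. The single-site law is bounded and non-degenerate but otherwise arbitrary; it may be a Bernoulli law. We prove that the resonances of width of order $\varepsilon$ converge, as $\varepsilon\to0$, to a Poisson process with intensity proportional to $dN(E)\,d\Gamma/(\rho(E)\Gamma)$. Here $N$ is the integrated density of states and $\rho$ is the Lyapunov exponent. The energy is not rescaled and the width $\Gamma$ is rescaled linearly. The same theorem gives Klopp's Poisson limit, on a logarithmic scale of widths, for every such law, at every energy and for every diverging scale. We also show that the narrowest resonances form a Poisson cloud cut off at a Gaussian random level.
\end{abstract}

\setcounter{section}{-1}
\maketitle

\section{Introduction}

Let $V=(V_n)_{n\in\Z}$ be independent, identically distributed, bounded, non-constant real random variables. Nothing else is assumed about their law. On $\ell^2(\Z)$, let
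\[
(Hu)(n)=u(n+1)+u(n-1)+V_nu(n).
\]
We write $\Sigma$ for the almost sure spectrum of $H$ and $\rho$ for its Lyapunov exponent. The letter $N$ denotes both the integrated density of states and the measure it defines.

Keep the potential on $\iv{1,L}=\{1,\dots,L\}$ and set it to zero elsewhere. We consider two models:
\begin{itemize}
\item $H_L^\Z$, the resulting operator on the whole line; both ends of the sample are open, and we set $\eta_\Z=1/2$;
\item $H_L^\N$, its Dirichlet restriction to $\{n\le L\}$; only the left end is open, and we set $\eta_\N=1$.
\end{itemize}
The resonances are the poles of the resolvent continued from the upper half-plane through $(-2,2)$. The width of a resonance $z$ is $|\im z|$.

\subsection{The resonances of a given width}
The following special case is the simplest illustration of our results.

\begin{Th}\label{th:0}
Fix $\bullet\in\{\N,\Z\}$. Let $\varepsilon\to0^+$ and $L/|\log\varepsilon|\to+\infty$. Then the point process
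\[
\sum_{\substack{z\text{ resonance of }H_L^\bullet\\ |\re z|\le2}}\delta_{(\re z,\ |\im z|/\varepsilon)}
\]
converges weakly to the Poisson process on $[-2,2]\times(0,+\infty)$ with intensity
\[
\frac{dN(E)}{2\eta_\bullet\,\rho(E)}\,\frac{d\Gamma}{\Gamma}.
\]
\end{Th}

Thus the number of resonances with real part in $[-2,2]$ and width in $[\varepsilon,2\varepsilon]$ is asymptotically a Poisson variable with finite mean. In this sense no finer scale exists. To our knowledge, the result is new even when $V_n$ is uniformly distributed on an interval.

\subsection{Earlier work}
The rigorous study of these resonances is due to Klopp~\cite{Kl}. He assumes that $V_n$ has a bounded density and fixes $E_0\in(-2,2)$ in the interior of $\Sigma$ with $N'(E_0)>0$. He proves that the points $(\ell(\re z-E_0),\ \ell^{-1}\log|\im z|)$ become Poisson when $\ell=L$ or $\log L\ll\ell\ll L$ (\cite[Theorems 0.3, 1.8 and 1.11]{Kl}). This determines the widths up to factors $e^{o(\ell)}$. The density is used for spectral averaging and for the eigenvalue statistics of~\cite{Mi,GK}.

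For eigenvalues, Poisson statistics were obtained for certain singular laws by Bourgain~\cite{Bo}. Han~\cite{Ha} recently proved them for every bounded non-degenerate law, at energies in the interior of $\Sigma$. These papers do not consider resonances.

In the physics literature, Kunz and Shapiro~\cite{KSh} found the $1/\Gamma$ law for the mean density of resonances. Fyodorov~\cite{Fy} derived the finite-length cutoff of this mean density for a weak white noise potential.

\section{The main results}

\subsection{The characteristic equation}
Let $H_\Lambda$ be the Dirichlet restriction of $H$ to an interval $\Lambda$, and let $H_L=H_{\iv{1,L}}$. Set $Pu=u(1)$ if $\bullet=\N$ and $Pu=(u(1),u(L))$ if $\bullet=\Z$. Let $w(z)$ be the root of $w+w^{-1}=z$ with $\im w<0$. By~\cite[Theorems 2.1 and 2.2]{Kl}, the resonances in $\{\im z<0\}$ are the zeros of
\begin{equation}\label{eq:char}
\det F(z),\qquad F(z):=P(H_L-z)^{-1}P^*+w(z)^{-1}.
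\end{equation}
We count them with multiplicity. When $\bullet=\N$ we also allow $L=\infty$. The zeros of~\eqref{eq:char} are then those of the function $\Xi_\omega$ of~\cite{KSh,Kl}. From now on, $\eta=\eta_\bullet$ and
\[
S(z):=-\log|\im z|.
\]

\subsection{Arbitrary windows}
For a rectangle $R\subset[-2,2]\times\R$, let $X(R)$ be the number of resonances such that $(\re z,S(z))\in R$. Set
\[
\mu(R)=\iint_R\frac{dN(E)\,dy}{2\eta\,\rho(E)}.
\]

\begin{Th}\label{th:main}
There exists $\kappa>0$, depending only on the law of $V_n$, with the following property. Fix $C_0>0$ and $p\geq1$. Let $h\to+\infty$. Let the length $L$ and the intervals $I\subset[-2,2]$ and $J=[h,h+\ell]$ depend on $h$ in such a way that
\begin{enumerate}
\item[(a)] $1\le\ell\le C_0h$ and $\ell\,N(I)\le C_0$;
\item[(b)] $\ell\le h^\kappa$ or $I\subset\Sigma$;
\item[(c)] $h+\ell\le2\eta\rho(E)L-\sqrt L\log^2L$ for all $E\in I$ (no condition if $L=\infty$).
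\end{enumerate}
Let $R_1,\dots,R_p$ be disjoint rectangles in $I\times J$, which may also depend on $h$. Then the total variation distance between the law of $(X(R_i))_{1\le i\le p}$ and the product of the Poisson laws with means $\mu(R_i)$ tends to $0$.
\end{Th}

Condition (a) keeps the expected number of points bounded. The window may have any shape between the one in Theorem~\ref{th:0}, where $\ell\asymp1$, and the one in~\cite{Kl}, where $\ell\asymp h$. There is no upper bound on $L$ in terms of $h$. Condition (c) keeps the window away from the narrowest resonances, for which the answer is different (Theorem~\ref{th:edge}).

\subsection{The resonances near a fixed energy}
Let $I_0$ be a connected component of $\Sigma\cap[-2,2]$ that is not a point, and let $E_0\in I_0$. Set $D=\R$ if $E_0$ is interior to $I_0$. Set $D=[0,+\infty)$ or $D=(-\infty,0]$ if $E_0$ is the left or the right endpoint of $I_0$. The sums below run over the resonances with $\re z\in I_0$. For interior $E_0$, this restriction has no effect on the limits.

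\begin{Th}\label{th:zoom}
Let $\ell\to+\infty$ and consider
\[
\sum_z\delta_{\left(\ell\,[N(\re z)-N(E_0)],\ S(z)/(2\eta\rho(E_0)\ell)\right)}.
\]
\begin{enumerate}
\item If $\ell/L\to0$, this process converges weakly on $D\times(0,+\infty)$ to the Poisson process with intensity $1$.
\item If $\ell=L$, it converges weakly on $D\times(0,+\infty]$ to the Poisson process with intensity $\car_{D\times(0,1]}$.
\end{enumerate}
\end{Th}

If $N'(E_0)$ exists and is positive, the first coordinate may be replaced by $\ell N'(E_0)(\re z-E_0)$, and one recovers the Poisson limits of~\cite{Kl}. Theorem~\ref{th:zoom} needs no density, no assumption on $N$ and no lower bound on the growth of $\ell$. It includes the edges of $\Sigma$ and the thresholds $\pm2$.

\subsection{The resonances closest to the real axis}
Let $\varsigma^2>0$ be the variance in the central limit theorem for the logarithm of the norm of the transfer matrices at $E_0$ (see section~\ref{sec:known}).

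\begin{Th}\label{th:edge}
As $L\to+\infty$, the process
\[
\sum_z\delta_{\left(\sqrt L\,[N(\re z)-N(E_0)],\ [S(z)-2\eta\rho(\re z)L]/\sqrt L\right)}
\]
converges weakly on $D\times(-\infty,+\infty]$ to the restriction of $\Pi$ to $D\times(-\infty,2\eta\varsigma G)$. Here $\Pi$ is a Poisson process with constant intensity $1/(2\eta\rho(E_0))$, and $G$ is a standard Gaussian variable independent of $\Pi$.
\end{Th}

\begin{Rem}
We do not extend to singular laws the independence, on the scale $\ell=L$, of the limits at two distinct energies (\cite[Theorem 1.9]{Kl}). The layer excluded by (c) is described here only on the scale of Theorem~\ref{th:edge}.
\end{Rem}

\subsection{Outline of the paper and conventions}
As in~\cite{Kl}, each narrow resonance is attached to a Dirichlet eigenvalue $\lambda$. In section~\ref{sec:det} we express its width, up to a factor $1+o(1)$, through the transfer matrix at energy $\lambda$ from the open end to the localization center. So $S(z)$ is the position of a random walk, read at the center. The renewal theorem then gives the intensity.

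It remains to show that nearby centers do not produce two resonances in the same window. For close energies, this follows from a Minami type estimate (Lemma~\ref{le:minami}). For the other pairs, we show that the two walks separate (Lemma~\ref{le:two}). Sections~\ref{sec:cocycle} and~\ref{sec:dir} contain these estimates, and section~\ref{sec:proofs} the proofs of the theorems.

The large parameter is $h$. We set
\[
m=\lceil\log^2h\rceil,\qquad M=m^2,\qquad d=e^{-C_1m},
\]
where $C_1$ is fixed in Lemma~\ref{le:loc}. The constants $c,C>0$ depend only on the law of $V_n$ and on $C_0$. A quantity is \emph{negligible} if it is $O(h^{-q})$ for every $q$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Finally,
\[
T(E,a)=\begin{pmatrix}E-a&-1\\1&0\end{pmatrix},\qquad T_n(E)=T(E,V_n)\cdots T(E,V_1),\qquad \sigma_n(E)=\log\|T_n(E)\|.
\]
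For $E\in(-2,2)$, we put $s(E)=\im w(E)^{-1}=\sqrt{1-E^2/4}$.

\section{General estimates on resonances}\label{sec:det}

This section is deterministic. Let $H'$ be a Dirichlet Schr\"odinger operator on $\iv{1,L'}$, $L'\le3h^2$, with normalized real eigenpairs $(\lambda_j,\varphi_j)$. Its boundary map is also denoted by $P$. Let $h_*\in\{h^{3/2},+\infty\}$, and assume that
\begin{enumerate}
\item[(H1)] the $\lambda_j$ are at distance at least $d$ from each other and from $\pm2$;
\item[(H2)] $Y(z):=P(H_L-z)^{-1}P^*-P(H'-z)^{-1}P^*$ satisfies $\|Y(z)\|\le|\im z|$ whenever $S(z)\le2h_*$.
\end{enumerate}
For $\lambda_j\in(-2,2)$, define
\begin{gather*}
v_j=P\varphi_j,\qquad B_j(z)=\sum_{i\ne j}\frac{v_iv_i^t}{\lambda_i-z}+w(z)^{-1},\\
g_j=B_j(\lambda_j)^{-1}v_j,\qquad \Gamma_j=s(\lambda_j)\|g_j\|^2.
\end{gather*}
For real $E$ with $|E-\lambda_j|\le d/2$, the matrix $B_j(E)$ is a real symmetric matrix plus $i\,s(E)$. Moreover $s(E)\ge c\sqrt d$ and $\|B_j(E)\|\le C/d$. Hence $\|B_j(E)^{-1}\|\le Cd^{-1/2}$ and
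\begin{equation}\label{eq:im}
-\im\,v_j^tB_j(E)^{-1}v_j=s(E)\|B_j(E)^{-1}v_j\|^2\ge c\,d^{5/2}\|v_j\|^2.
\end{equation}
In particular, $\Gamma_j\ge cd^{5/2}\|v_j\|^2$. Also, $\|B_j'(z)\|\le Cd^{-2}$ for $|z-\lambda_j|\le d/2$.

\subsection{Resonances and Dirichlet eigenvalues}
The first lemma is a variant of~\cite[Theorems 3.1--3.3]{Kl}.

\begin{Le}\label{le:res}
Every resonance with $|\re z|\le2$ and $h/2\le S(z)\le h_*$ is simple and satisfies, for some $j$,
\begin{equation}\label{eq:res}
|z-\lambda_j|\le e^{-h/3},\qquad S(z)=-\log\Gamma_j+o(1).
\end{equation}
Distinct resonances have distinct indices $j$. Conversely, if $h/2\le-\log\Gamma_j\le h_*$, there is a resonance satisfying~\eqref{eq:res}.
\end{Le}

\begin{proof}
Let $z$ be such a resonance and write $w(z)=e^{b-ia}$. Then $\re z=2\cos a\cosh b$ and $|\im z|=2\sin a\sinh b$. As $|\re z|\le 2$, one has $\sin a\ge\tanh b$. Therefore $\im w(z)^{-1}\ge c|\im z|^{1/2}$. If $z$ were at distance at least $d/4$ from all the $\lambda_j$, we would get
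\[
\im F(z)\ge c|\im z|^{1/2}-Cd^{-2}|\im z|>0,
\]
and $F(z)$ would be invertible. So $|z-\lambda_j|<d/4$ for some $j$, and $\lambda_j\in(-2,2)$.

Put $B=B_j+Y$. Then $B(z)=B_j(\re z)+O(d^{-2}|\im z|)$ is invertible, and
\[
\det F(z)=\frac{\det B(z)}{\lambda_j-z}\,f(z),\qquad f(z):=\lambda_j-z+v_j^tB(z)^{-1}v_j .
\]
Take the imaginary part of $f(z)=0$. By~\eqref{eq:im}, $\|v_j\|^2\le Cd^{-5/2}|\im z|$. Hence $|z-\lambda_j|\le Cd^{-1/2}\|v_j\|^2\le e^{-h/3}$.

For any $z$ in the lower half-plane with $|z-\lambda_j|\le e^{-h/3}$ and $S(z)\le2h_*$, one has
\[
|v_j^tB(z)^{-1}v_j-v_j^tg_j|\le Cd^{-3}e^{-h/3}\|v_j\|^2\le e^{-h/4}\Gamma_j .
\]
So our resonance lies in the disc with center $\lambda_j+v_j^tg_j$ and radius $e^{-h/5}\Gamma_j$. Since $\im v_j^tg_j=-\Gamma_j$, this gives~\eqref{eq:res}.

If $h/2-1\le-\log\Gamma_j\le h_*+1$, this disc lies in the region where the last estimate holds. By Rouch\'e's theorem, it contains exactly one zero of $f$. The remaining statements follow.
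\end{proof}

\subsection{The width of a resonance}
For a site $x$, an energy $\lambda\in(-2,2)$ and a real vector $\varphi$, set
\begin{equation}\label{eq:S}
S^-=S^-(x,\lambda,\varphi)=\log\frac{\|T_{x-1}(\lambda)\,(1,w(\lambda))^t\|^2}{s(\lambda)\,[\varphi(x)^2+\varphi(x-1)^2]}.
\end{equation}
The transfer matrix is built from the potential of $H'$. If $\bullet=\Z$, let $S^+$ be the mirror image of this quantity: it involves the transfer matrix from $L'$ down to $x+1$, and $\varphi(x+1)$ in place of $\varphi(x-1)$. If $\bullet=\N$, put $S^+=+\infty$.

\begin{Le}\label{le:width}
Assume that $\varphi_j(x)^2\ge1/(4h)$, $\|v_j\|\le d^{10}$ and $|\lambda-\lambda_j|+\|\varphi-\varphi_j\|\le d^{20}$. Then
\[
\Gamma_j=(1+o(1))\big(e^{-S^-}+e^{-S^+}\big).
\]
\end{Le}

\begin{proof}
Let $H^\circ$ be $H'$ with the site $x$ deleted. One has
\[
\frac{\det(H^\circ-E)}{\det(H'-E)}=\sum_i\frac{\varphi_i(x)^2}{\lambda_i-E}.
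\]
For $0<|E-\lambda_j|\le d^2$, the term $i=j$ is larger in modulus than the sum of the others. So $H^\circ$ has no eigenvalue within $d^2$ of $\lambda_j$. Let $K(E)=H^\circ+w(E)P^*P-E$ and $G^\circ=(H^\circ-E)^{-1}$. For real $E$ with $|E-\lambda_j|\le d^2/2$,
\begin{equation}\label{eq:K}
K(E)^{-1}=G^\circ-G^\circ P^*(w^{-1}+PG^\circ P^*)^{-1}PG^\circ,\qquad \|K(E)^{-1}\|\le d^{-5}.
\end{equation}
Let $u^-(\cdot,E)$ solve the eigenvalue equation with $u^-(0)=w(E)$ and $u^-(1)=1$. If $\bullet=\Z$, let $u^+$ be its mirror image. The vector $-K(E)^{-1}(\delta_{x-1}+\delta_{x+1})$ equals $u^-/u^-(x)$ to the left of $x$. If $\bullet=\Z$, it equals $u^+/u^+(x)$ to the right of $x$.

Let $\psi=\varphi_j-\sum_{i\ne j}(\lambda_i-\lambda_j)^{-1}(v_i^tg_j)\varphi_i$. With $w=w(\lambda_j)$, a direct computation gives
\[
P\psi=w^{-1}g_j,\qquad (H'+wP^*P-\lambda_j)\psi=(v_j^tg_j)\varphi_j,\qquad \|\psi-\varphi_j\|\le Cd^{8}.
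\]
Restrict the second identity to the sites other than $x$ and use~\eqref{eq:K}. This gives
\[
\psi(n)=\psi(x)\,\frac{u^\pm(n,\lambda_j)}{u^\pm(x,\lambda_j)}+O(d^5\|g_j\|)\qquad\text{for }\pm(n-x)>0,
\]
where only the sign $-$ is used if $\bullet=\N$. Evaluating at the open ends and at $n=x\pm1$, we get
\begin{equation}\label{eq:g}
\|g_j\|^2=(1+o(1))\,\varphi_j(x)^2\sum_\pm|u^\pm(x)|^{-2},\qquad \frac{u^\pm(x\pm1)}{u^\pm(x)}=\frac{\varphi_j(x\pm1)}{\varphi_j(x)}+o(1).
\end{equation}
Up to signs, $u^\pm(x,E)$ are the determinants of the two blocks of $K(E)$, and $u^\pm(x\pm1,E)/u^\pm(x,E)$ are entries of $K(E)^{-1}$. By~\eqref{eq:K}, the logarithmic derivatives of the former and the derivatives of the latter are $O(d^{-11})$. So~\eqref{eq:g} remains true with $(\lambda,\varphi)$ in place of $(\lambda_j,\varphi_j)$. To conclude, note that $(u^-(x),u^-(x-1))^t=T_{x-1}(\lambda)(1,w(\lambda))^t$.
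\end{proof}

\section{Estimates on the cocycle}\label{sec:cocycle}

\subsection{Known results}\label{sec:known}
Fix a compact interval $\K$ whose interior contains $\Sigma\cup[-2,2]$. For every $E$, the matrices $T(E,V_n)$ generate a Zariski dense subgroup of $SL_2(\R)$. They have a unique stationary measure $\nu_E$ on the projective line $\mathbf P^1$, which therefore depends continuously on $E$. For a unit vector $\xi\in\R^2$, write $\xi_n=T_n\xi/\|T_n\xi\|$. We use the following facts.

\begin{enumerate}
\item[(K1)] One has $\rho_0:=\min_\K\rho>0$. The functions $\rho$ and $N$ are H\"older continuous on $\K$ with some exponent $\alpha\in(0,1]$, and $\operatorname{supp}N=\Sigma$ (\cite{LP2,CKM,B+}).
\item[(K2)] For every $\varepsilon>0$, one has $\pro(|\log\|T_n\xi\|-\rho n|>\varepsilon n)\le C_\varepsilon e^{-c_\varepsilon n}$, uniformly in $E\in\K$ and $\xi$ (\cite{Ts}, \cite[section 3]{B+}).
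\item[(K3)] For fixed $E$, $(\sigma_n-\rho n)/\sqrt n$ converges in law to a centered Gaussian variable with positive variance (\cite{LP1,BL}).
\item[(K4)] (Renewal theorem; see~\cite{Ke} and, for this form, \cite[section 4]{Li}.) For fixed $E$ and $f\in C_c(\mathbf P^1\times\R)$, uniformly in $\xi$,
\[
U_E(\xi,t):=\sum_{n\ge0}\esp f(\xi_n,\log\|T_n\xi\|-t)\ \underset{t\to+\infty}{\longrightarrow}\ \frac1{\rho(E)}\iint f\,d\nu_E\,dy.
\]
\end{enumerate}

The next lemma is classical at fixed energy (see~\cite{BL,BQ}). We give the proof because we need uniformity in $E$.

\begin{Le}\label{le:basic}
Uniformly in $E,E'\in\K$ and in the unit vectors $\xi,\xi'\in\R^2$:
\begin{enumerate}
\item $\pro(|\det(\xi_n,\xi'_n)|>e^{-cn})\le Ce^{-cn}$;
\item $\pro(|\langle\xi_n,\xi'\rangle|\le e^{-t})\le Ce^{-c\min(t,n)}$;
\item $\pro(|\log\|T_n\xi\|-\rho n|>t)\le Ce^{-ct^2/n}$;
\item the expected number of $n$ for which $\log\|T_n\xi\|$ lies in a given interval of length $r$ is at most $C(1+r)$;
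\item $\esp|\sigma_n(E)-\rho(E)n-\sigma_n(E')+\rho(E')n|^2=o(n)$ as $n\to+\infty$ and $E-E'\to0$.
\end{enumerate}
Points (3) and (4) also hold for complex unit vectors, and for $\sigma_n$ in place of $\log\|T_n\xi\|$.
\end{Le}

\begin{proof}
Point (1) follows from (K2), as $|\det(\xi_n,\xi_n')|\le\|T_n\xi\|^{-1}\|T_n\xi'\|^{-1}$.

(2) Let $\|T(E,V_n)\|\le e^{C_2}$ and $k=\min(n,\lfloor t/(2C_2)\rfloor)$. Let $B$ be the product of the last $k$ factors of $T_n$. Write $B$ in the orthonormal bases $(\xi_{n-k},\xi_{n-k}^\perp)$ and $(\xi',\xi'^\perp)$. On the event considered, $|B_{11}|\le e^{-C_2k}$. Hence $|B_{11}B_{22}|\le1$ and $|B_{12}B_{21}|\le2$. So $\|B\xi_{n-k}\|\le2$ or $\|B^t\xi'\|\le2$. Both events have probability at most $Ce^{-ck}$ by (K2), because $B^t$ has the law of $B$ conjugated by $\operatorname{diag}(1,-1)$.

(3) By point (1) and Furstenberg's formula, the series
\[
\chi_E(\xi)=\sum_{n\ge0}\big(\esp\log\|T(E,V_{n+1})\xi_n\|-\rho(E)\big)
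\]
converges uniformly in $(E,\xi)$. Then $\log\|T_n\xi\|-\rho n+\chi_E(\xi_n)$ is a martingale with bounded increments, and Azuma's inequality applies.

(4) Use the strong Markov property at the first visit to the interval, then (K2).

The last assertion of the lemma holds because each of the quantities in it equals, up to $O(1)$, the maximum of two walks started from real vectors.

(5) By point (2) applied to the transposed product, $\sigma_n-\log\|T_n\xi\|$ is bounded in $L^2$. The increments of the martingale above are a fixed continuous function of $(E,V_{n+1},\xi_n)$. By point (1), up to an error $e^{-ck}$ and outside an event of probability $Ce^{-ck}$, the direction of $\xi_n$ depends only on the last $k$ variables. So the directions at $E$ and $E'$ are close in probability, uniformly in $n$, when $E-E'\to0$. The orthogonality of the increments gives the claim.
\end{proof}

In particular, for each fixed $E$, w.o.p.,
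\begin{equation}\label{eq:dev}
|\sigma_{n'}-\sigma_n-\rho\,(n'-n)|\le C\sqrt{n'-n}\,\log h\qquad\text{for all }0\le n<n'\le h^3.
\end{equation}

\subsection{A uniform renewal estimate}

\begin{Le}\label{le:renew}
Uniformly in $E\in\K$, in the unit vector $\xi\in\R^2$, in the real matrix $A$ of norm $1$ and in the bounded interval $J'$, one has, as $\inf J'\to+\infty$,
\[
\sum_{n\ge0}\pro\big(\log\|AT_n\xi\|\in J'\big)=\frac{|J'|}{\rho(E)}+o(1+|J'|).
\]
\end{Le}

\begin{proof}
We first show that (K4) is uniform in $E$. Let $t_0$ be large with respect to the support of $f$, and let $t\ge t_0$. Stop the walk when $\log\|T_n\xi\|$ first reaches $t-t_0$. This writes $U_E(\xi,t)$ as an average of values of $U_E$ on $\mathbf P^1\times[t_0-C_2,t_0]$.

Given $E_1$ and $\varepsilon>0$, choose $t_0$ so that these values are within $\varepsilon$ of the limit when $E=E_1$. By (K2), $U_E(\xi,t)$ is jointly continuous. The limit is also continuous in $E$. So the same $t_0$ works, with $2\varepsilon$, for $E$ near $E_1$. The compactness of $\K$ gives uniformity in $E$. By Lemma~\ref{le:basic}(4), the convergence is also uniform when $f$ ranges over a compact family of functions with a common compact support.

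It suffices to treat $|J'|\le1$. Let $t=\inf J'$. Apply the above to
\[
f(\xi,y)=\phi_1(\|A\xi\|)\,\phi_2(y+\log\|A\xi\|).
\]
Here $\phi_2$ is a continuous approximation, from above or below, of $\car_{J'-t}$. The cutoff $\phi_1$ vanishes near $0$ and equals $1$ on $[e^{-j_0},1]$. Note that $\|A\xi\|\ge|\langle\xi,\xi'\rangle|$ for a unit vector $\xi'$ depending on $A$. So Lemma~\ref{le:basic}(2) gives $\int\phi_1(\|A\xi\|)\,d\nu_E=1+O(e^{-cj_0})$.

It remains to bound the terms with $e^{-j-1}<\|A\xi_n\|\le e^{-j}$, $j\ge j_0$. For these, $\log\|T_n\xi\|\in[t+j,t+j+2]$. Hence $n\ge k:=\lfloor j/C_2\rfloor$, and $\log\|T_{n-k}\xi\|=t+O(j)$. Condition at time $n-k$ and use points (2) and (4) of Lemma~\ref{le:basic}. These terms contribute at most $\sum_{j\ge j_0}Cje^{-cj}$, which is small for large $j_0$.
\end{proof}

\subsection{The cocycle at two energies}
We first show that the moduli of finitely many matrix coefficients determine the energy.

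\begin{Le}\label{le:alg}
Fix $c_0>0$. There exists $c>0$ with the following property. Let $E\ne E'$ belong to $\K$, and let $p,q,p',q'\in\R^2$ be unit vectors. For $1\le i\le9$, let $\mathcal A_i$ consist of two points of $\K$ at distance at least $c_0$. For $a\in\prod_i\mathcal A_i$, put $W_a(E)=T(E,a_9)\cdots T(E,a_1)$. Then the $2^9$ quantities
\[
\log|\langle q,W_a(E)p\rangle|-\log|\langle q',W_a(E')p'\rangle|
\]
cannot all be well defined and lie in one interval of length $c|E-E'|$.
\end{Le}

\begin{proof}
Suppose that they lie in an interval of small length $r$. We show that $|E-E'|\le Cr$.

On slopes, $T(E,a)$ acts by $t\mapsto E-a-1/t$. Starting from one point of $\mathbf P^1$, two steps produce at least two distinct points. Starting from two distinct points, one step produces at least three. So there are three choices of $(a_1,a_2,a_3)$ that send $p$ to pairwise non-parallel vectors $p_1,p_2,p_3$. By compactness, they can be chosen with angles bounded below. In the same way, the transposes of the last three factors produce $q_1,q_2,q_3$ from $q$.

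For $\beta=(a_4,a_5,a_6)$, let $W_\beta$ be the product of the three middle factors. Define the $3\times3$ matrix $\mathcal M_\beta=(\langle q_i,W_\beta\,p_j\rangle^2)_{i,j}$. It factors as $Q_1\operatorname{Sym}^2(W_\beta)\,Q_2$. The matrices $Q_1,Q_2$ do not depend on $\beta$, and they are bounded together with their inverses (their determinants are of Vandermonde type). Therefore
\begin{equation}\label{eq:trace}
\tr(\mathcal M_\beta^{-1}\mathcal M_{\tilde\beta})=\big(\tr W_\beta^{-1}W_{\tilde\beta}\big)^2-1.
\end{equation}
Build $\mathcal M_\beta'$ from $E',p',q'$, with the same choices of letters. By assumption, $\mathcal M'_\beta=k(\mathcal M_\beta+O(r))$ with $k>0$ independent of $\beta$. So $\mathcal M'_\beta$ is invertible and~\eqref{eq:trace} also holds at $E'$. Thus the right-hand side of~\eqref{eq:trace} changes by $O(r)$ when $E$ is replaced by $E'$.

For $\beta=(a_4,a_5,a_6)$ and $\tilde\beta=(\tilde a_4,a_5,\tilde a_6)$, one computes
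\[
\tr W_\beta^{-1}W_{\tilde\beta}=2-(a_4-\tilde a_4)(a_6-\tilde a_6)(E-a_5)^2 .
\]
Take $a_4\ne\tilde a_4$ and $a_6\ne\tilde a_6$. Exchanging $a_4$ and $\tilde a_4$ changes the sign of the last term. Subtracting the two squares gives $(E-a_5)^2-(E'-a_5)^2=O(r)$ for both values of $a_5$. Subtracting once more gives $E-E'=O(r)$.
\end{proof}

\begin{Le}\label{le:two}
Let $1\le b\le h^{1/4}$ and fix $C'>0$. Uniformly in $E\ne E'$ in $\K$,
\begin{align*}
\pi_b(E,E')&:=\frac1b\sum_{n\le h^3}\pro\big(|2\sigma_n(E)-h|\le C'b,\ |2\sigma_n(E')-h|\le C'b\big)\\
&\le C\min\Big(1,\frac{h^{-1/6}}{|E-E'|}\Big).
\end{align*}
\end{Le}

\begin{proof}
\emph{Reduction to a fixed time.} The bound $\pi_b\le C$ follows from Lemma~\ref{le:basic}(4). Put $D_n=\sigma_n(E)-\sigma_n(E')$ and $n_0=\lfloor h/(2\rho(E))\rfloor$. Assume that~\eqref{eq:dev} holds at both energies. Then at most $Cb$ values of $n$ satisfy the two conditions.

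If there is such an $n$, then $|n-n_0|\le C\sqrt h\log h$ and $|D_n|\le Cb$. By~\eqref{eq:dev}, the latter forces $|\rho(E)-\rho(E')|\le Ch^{-1/2}\log h$. Using~\eqref{eq:dev} again, we get $|D_{n_0}-D_n|\le Ch^{1/4}\log^2h$. Hence
\[
\pi_b(E,E')\le C\,\pro(|D_{n_0}|\le h^{3/10})+O(h^{-\infty}).
\]

\emph{Decomposition into independent terms.} Write $T_{n_0}=B_kW_kB_{k-1}\cdots W_1B_0$. Each $W_i$ has $9$ factors, each $B_i$ has between $m$ and $3m$ factors, and $k\asymp h/m$. The singular value decomposition gives $B_i=\|B_i\|\,(p_iq_i^t+O(\|B_i\|^{-2}))$, with unit vectors $p_i,q_i$. W.o.p., for all $i$,
\[
\|B_i\|\ge e^{\rho_0m/2},\qquad|\langle q_i,W_ip_{i-1}\rangle|\ge e^{-\rho_0m/4}.
\]
The second bound follows from points (2) and (3) of Lemma~\ref{le:basic}, since $|\langle\xi',B\xi\rangle|\le\|B\|(|\langle\xi',p\rangle|+\|B\|^{-2})$ and $W_i^tq_i$ is independent of $B_{i-1}$.

Expand the product, as in the avalanche principle of~\cite{GS}. Replacing one $p_iq_i^t$ by its error term removes at most two of the scalar products. So the total relative error is at most $(1+Ce^{-\rho_0m/2})^{k+1}-1=o(1)$. Thus, w.o.p.,
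\[
D_{n_0}=D'+\sum_{i=1}^kX_i+o(1).
\]
Here $D'$ depends only on the variables in the blocks $B_i$, and $X_i$ is the difference between the values of $\log|\langle q_i,W_ip_{i-1}\rangle|$ at $E$ and at $E'$. We set $X_i=\infty$ if one of the two coefficients vanishes. Given the variables in the blocks $B_i$, the $X_i$ are independent.

\emph{Anticoncentration.} Let $Q(X,r)$ be the largest probability that $X$ lies in an interval of length $r$. Take two independent copies of the nine variables in $W_i$. If $c_0$ is small, then with some probability $c'>0$ they differ by at least $c_0$ at each site. Each of the $2^9$ words obtained by mixing the two copies has the original law. So Lemma~\ref{le:alg} yields, conditionally,
\[
Q(X_i,c|E-E'|)\le1-2^{-9}c'.
\]
The Kolmogorov--Rogozin inequality~\cite{Ro} states that, for independent variables and $0<r\le r'$,
\[
Q\Big(\sum X_i,r'\Big)\le C\,\frac{r'}{r}\Big(\sum(1-Q(X_i,r))\Big)^{-1/2}.
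\]
The value $\infty$ is harmless: replace it by an independent uniform variable on a long interval. We obtain
\[
\pro(|D_{n_0}|\le h^{3/10})\le C\,\frac{h^{3/10}\sqrt{m/h}}{|E-E'|}+O(h^{-\infty}),
\]
and the lemma follows.
\end{proof}

\section{The Dirichlet spectral data}\label{sec:dir}

\subsection{Localization}
The following lemma is of a standard type; compare~\cite{CKM,B+,JZ,Bo}.

\begin{Le}\label{le:loc}
There is $C_1$ such that, for $n\le h^{10}$, the following holds w.o.p. For every interval $\Lambda\subset\iv{1,n}$ with $|\Lambda|\ge m$:
\begin{enumerate}
\item if $\varphi$ is a normalized eigenvector of $H_\Lambda$ and $|\varphi|$ is maximal at $x$, then $|\varphi(y)|\le e^{-c(|y-x|-3m)}$;
\item the eigenvalues of $H_\Lambda$ are at distance at least $d=e^{-C_1m}$ from each other and from $\pm2$.
\end{enumerate}
\end{Le}

\begin{proof}
Call an interval $Q$ of $m$ sites $(E,\varepsilon)$-good if
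\[
|(H_Q-E)^{-1}(x,y)|\le e^{\varepsilon m-\rho_0|x-y|}\quad\text{for all }x,y\in Q.
\]
By Cramer's rule, (K2) and Lemma~\ref{le:basic}(2), this fails with probability at most $Ce^{-c(\varepsilon)m}$, uniformly in $E\in\K$. By the Neumann series, an $(E,\varepsilon)$-good interval is $(E',2\varepsilon)$-good when $|E-E'|\le e^{-2\varepsilon m}$. Fix $\varepsilon_0=\min(\rho_0/12,1/2)$, and say that $Q$ is \emph{bad at $E$} if it is not $(E,\varepsilon_0)$-good.

The energies at which $Q$ is bad form a union of at most $Cm^3$ intervals. By Fubini's theorem and Markov's inequality, w.o.p. their total length is at most $e^{-c'm}$, for some $c'>0$. Let $\varepsilon_1=\min(\varepsilon_0,c')/2$. By independence, an interval $Q'$ disjoint from $Q$ is w.o.p. $(E,\varepsilon_1)$-good at the midpoints $E$ of these intervals. Then $Q'$ is not bad at any energy where $Q$ is bad. So, w.o.p., any two intervals in $\iv{1,n}$ that are bad at the same energy intersect. Moreover, w.o.p., none is bad at $\pm2$.

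Let $H_\Lambda\varphi=\lambda\varphi$. For $y\in\Lambda$, choose an interval $Q(y)\subset\Lambda$ of $m$ sites containing $y$, with $\dist(y,\Lambda\setminus Q(y))\ge m/3$. If $Q(y)$ is $(\lambda,2\varepsilon_0)$-good, then
\[
|\varphi(y)|\le e^{-cm}\max_{|y'-y|\le m}|\varphi(y')|.
\]
This is impossible for $y=x$. So $Q(x)$ is bad at every $E$ with $|E-\lambda|\le e^{-m}$. In particular, $|\lambda\mp2|>e^{-m}$. Also, the displayed inequality holds whenever $|y-x|\ge2m$, and iterating it gives point (1).

Let $(\lambda',\varphi')$ be another eigenpair, with $|\lambda-\lambda'|\le e^{-m}$. The maximum of $|\varphi'|$ is then within $2m$ of $x$. So both vectors have mass $o(1)$ outside $\iv{x-7m,x+7m}$. Their Wronskian is bounded by $|\lambda-\lambda'|$, and $|\varphi(x)|\ge n^{-1/2}$. Propagating from $x$, we find $t\in\R$ such that $\|\varphi'-t\varphi\|\le e^{Cm}|\lambda-\lambda'|$ on this interval. Since $\varphi\perp\varphi'$, it follows that $|\lambda-\lambda'|\ge e^{-C_1m}$.
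\end{proof}

\subsection{Local eigenpairs}
Given $\vartheta\in[1/(2h),1/h]$, define the \emph{center} of a normalized vector $\varphi$ as the least $x$ such that $\varphi(x)^2>\vartheta$. Under Lemma~\ref{le:loc}, the center of an eigenvector exists and lies within $4m$ of its maximum.

For $x\in\iv{1,n}$, let $\Ec_x$ be the set of eigenpairs with center $x$ of the restriction of $H$ to $\iv{x-M,x+M}\cap\iv{1,n}$. Eigenvectors are taken up to sign. For $M<x\le n-M$, the measure
\[
\tilde N(I):=\esp\,\#\{(\lambda,\varphi)\in\Ec_x;\ \lambda\in I\}
\]
does not depend on $x$ or $n$. We will use a bounded number of lengths $n\in[3M,h^{10}]$, one of which is $\lfloor h^{10}\rfloor$.

\begin{Le}\label{le:local}
There is a deterministic $\vartheta$ such that, for each of these lengths, the following holds w.o.p. For every $x$, the eigenpairs of $H_{\iv{1,n}}$ with center $x$ are in bijection with $\Ec_x$, and corresponding pairs differ by at most $e^{-cM}$. Moreover, $|\tilde N(I)-N(I)|\le h^{-5}$ for every interval $I$.
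\end{Le}

\begin{proof}
By Fubini's theorem, we can choose $\vartheta$ so that, w.o.p., no value $\varphi_j(y)^2$ of an eigenvector of $H_{\iv{1,n}}$ lies within $e^{-m}$ of $\vartheta$. By Lemma~\ref{le:loc}(1), an eigenvector with center $x$ of either operator is an approximate eigenvector of the other, with error $e^{-cM}$. By Lemma~\ref{le:loc}(2), it is within $Ce^{-cM}/d$ of a unique true eigenvector. By the choice of $\vartheta$, the two have the same center. This gives the bijection.

The expected number of eigenvalues of $H_{\iv{1,n}}$ in an interval $I$ is $nN(I)+O(1)$, by the usual finite rank comparison. Take $n=\lfloor h^{10}\rfloor$ and use the bijection and (K1). We get $(n-2M)\tilde N(I)=nN(I)+O(M^2)$.
\end{proof}

\subsection{A Minami type estimate}
We follow the difference of the Pr\"ufer phases at two close energies, and restart it each time it crosses a multiple of $\pi$. Such crossings were used for other models in~\cite{KS,AD}. For the present model, the restart is the basis of Han's proof~\cite{Ha}. We need a quantitative bound that is uniform up to the spectral edges, so we give a self-contained argument.

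Let $\theta_n(E)\in\R$ be a lift, continuous in the parameters, of the direction of $(u(n+1),u(n))$, where $u$ is a real solution. Choose the orientation so that $\theta_n$ increases with $E$. One step of the recursion is an increasing, uniformly Lipschitz map that commutes with translation by $\pi$. Its derivative in $E$ lies in $[0,C]$. For two consecutive steps, this derivative is at least $c$, as follows from
\[
\partial_E\theta_n=\frac{\sum_{k=1}^nu(k)^2}{u(n)^2+u(n+1)^2}.
\]
For a short interval $I=[E_1,E_2]\subset\K$, run phases $\theta^1_n,\theta^2_n$ at the energies $E_1,E_2$ with the same potential. Put $\Delta_n=\theta^2_n-\theta^1_n$.

By monotonicity, $\lfloor\Delta_n/\pi\rfloor$ is non-decreasing. We say that there is a \emph{jump} when it increases. Just after a jump, $\Delta_n\in\pi\Z+[0,C|I|]$. By Sturm's theorem, the expected number of jumps up to time $n$ is $nN(I)+O(1)$. We allow ourselves to decrease the exponent $\alpha$ of (K1).

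\begin{Le}\label{le:wait}
If $|I|\le c$ and $b\ge C|\log|I||$, then, for any initial phases with $0\le\Delta_0\le C|I|$,
\[
\pro(\Delta_b\ge\pi)\le C\,(|I|^\alpha+bN(I)).
\]
\end{Le}

\begin{proof}
Let $\tilde\theta_n^i$ and $\tilde\Delta_n$ correspond to the initial condition $\tilde\theta^1_0=\tilde\theta^2_0=\tilde\theta$. Set $q=\inf_{\tilde\theta}\pro(\tilde\Delta_{b+2}\ge\pi)$. By monotonicity, each block of $b+2$ sites contains a jump with conditional probability at least $q$. Hence $q\le(b+2)N(I)$.

Fix $\tilde\theta$ and let $k=\lfloor c|\log|I||\rfloor$, with $c$ so small that $\Delta_k$ and $\tilde\Delta_k$ are $O(|I|^{1/2})$. By Lemma~\ref{le:basic}(1), outside an event of probability $Ce^{-ck}$,
\[
\dist(\theta_n^i-\tilde\theta_n^i,\pi\Z)\le Ce^{-cn}\qquad\text{for all }n\ge k\text{ and }i=1,2.
\]
By the Lipschitz bound, the nearest multiple of $\pi$ does not depend on $n\ge k$. At $n=k$ it is the same for $i=1$ and $i=2$. So $|\Delta_n-\tilde\Delta_n|\le Ce^{-cn}$ for $n\ge k$.

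If $\Delta_b\ge\pi$, then $\Delta_{b+2}\ge\pi+c|I|$, and therefore $\tilde\Delta_{b+2}\ge\pi$. Taking the infimum over $\tilde\theta$ gives $\pro(\Delta_b\ge\pi)\le q+Ce^{-ck}$.
\end{proof}

\begin{Le}\label{le:minami}
Let $|I|\le c$ and $3M\le b\le h$. Let $Z$ be the number of pairs $(\lambda,\varphi)\in\Ec_x$ with $M<x\le b-M$ and $\lambda\in I$. Then
\[
\esp[Z;\,Z\ge2]\le C\,bN(I)\,(|I|^\alpha+bN(I))+O(h^{-\infty}).
\]
\end{Le}

\begin{proof}
Let $I^+=I+[-e^{-m},e^{-m}]$. Let $\Omega$ be the event of Lemmas~\ref{le:loc} and~\ref{le:local} for $n=b$. On $\Omega$, we have $Z$ almost orthonormal approximate eigenvectors, with error $e^{-cM}$, which we may truncate so that they vanish near $1$ and $b$. So, for any real boundary conditions at the two ends, there are at least $Z$ eigenvalues in the interior of $I^+$.

Hence, from any initial phase, the increasing function $E\mapsto\theta_b(E)$ takes almost every value modulo $\pi$ at least $Z$ times on $I^+$. Its increment over $I^+$ is thus at least $Z\pi$. By monotonicity, the phases associated with $I^+$ make at least $Z$ jumps in $\iv{1,b}$, whatever their initial values.

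Now run these phases through $k$ consecutive blocks of length $b$. Consider a block in which $\Omega$ holds and $Z\ge2$. It contains at least $Z/2$ jumps that are followed by another jump within $b$ steps. By the strong Markov property and Lemma~\ref{le:wait},
\[
\frac k2\,\esp[Z;\,Z\ge2,\ \Omega]\le C\,(|I^+|^\alpha+bN(I^+))\,(kbN(I^+)+O(1)).
\]
Let $k\to+\infty$. By (K1), replacing $I^+$ by $I$ causes a negligible error.
\end{proof}

The first part of this proof also applies from the Dirichlet end of the sample. Together with Lemma~\ref{le:wait} and a reflection, it gives, for $|I|\le c$, $L\le h^{10}$ and $M\le b\le L/2$,
\begin{multline}\label{eq:end}
\pro\big(H_L\text{ has an eigenvalue in }I\text{ with center in }\iv{L-b,L}\big)\\
\le C(|I|^\alpha+bN(I))+O(h^{-\infty}).
\end{multline}

\section{The proofs of the main results}\label{sec:proofs}

We take $\kappa=\alpha/200$. Until section~\ref{sec:main}, we work under the assumptions of Theorem~\ref{th:main}.

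\subsection{From resonances to local eigenpairs}\label{sec:red}
Let $n=\lceil h^2\rceil$. If $L\le2n$, take $H'=H_L$, $L'=L$ and $h_*=+\infty$. Otherwise, take $L'=2n$ and $h_*=h^{3/2}$. In that case, $H'$ has the potential $V_1,\dots,V_{2n}$ if $\bullet=\N$, and $V_1,\dots,V_n,V_{L-n+1},\dots,V_L$ if $\bullet=\Z$. In all cases $L'\ge ch$, and (c) holds with $L'$ in place of $L$.

By Lemma~\ref{le:loc}, (H1) holds w.o.p. Let us check (H2) when $L'<L$. By Lemma~\ref{le:loc}(1) and the eigenfunction expansion,
\[
|(H_{\iv{1,n}}-z)^{-1}(1,n)|\le e^{-cn}/|\im z|.
\]
The same bound holds at the other end. The resolvent identity then gives $\|Y(z)\|\le Ce^{-cn}|\im z|^{-2}$, which implies (H2).

We use the sets $\Ec_x$ of $H'$. For $(\lambda,\varphi)\in\Ec_x$ with $x>M$ and $|\lambda|\le2-d/2$, formula~\eqref{eq:S} reads
\begin{equation}\label{eq:A}
S^-=2\log\|A\,T_{x-M-1}(\lambda)\,(1,w(\lambda))^t\|,\qquad \|A^{\pm1}\|\le e^{CM}.
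\end{equation}
The real matrix $A$ and the energy $\lambda$ depend only on the potential in $\iv{x-M,x+M}$. In particular, \emph{they are independent of $V_1,\dots,V_{x-M-1}$}. Since $s(\lambda)\ge c\sqrt d$, one has
\begin{equation}\label{eq:crude}
S^-=2\sigma_k(\lambda)+O(M+|k-x|)\quad\text{for every }k.
\end{equation}
Take $k=x-M-1$ and use Lemma~\ref{le:basic}(3). W.o.p., for all these pairs,
\begin{equation}\label{eq:apriori0}
S^-=2\rho(\lambda)x+O(\sqrt{L'}\log h),
\end{equation}
and the mirror statement holds for $S^+$.

Let $r_j$ be the distance from the center of $\varphi_j$ to the nearest open end. If $r_j\geq M$, Lemmas~\ref{le:loc} and~\ref{le:local} show that Lemma~\ref{le:width} applies, with the corresponding pair of $\Ec_x$. If $r_j<M$, then $\|v_j\|\ge e^{-CM}$, so $\log\Gamma_j=O(M)$ by~\eqref{eq:im}. Thus, w.o.p., for all $\lambda_j\in(-2,2)$,
\begin{equation}\label{eq:apriori}
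-\log\Gamma_j=2\rho(\lambda_j)\,r_j+O(\sqrt{L'}\log h).
\end{equation}

\subsection{The Poisson limit at one open end}
Take an infinite i.i.d. sequence $(V_x)_{x\ge1}$. Let $\zeta$ be the process of the points $(\lambda,S^-)$, where $x>M$, $(\lambda,\varphi)\in\Ec_x$ and $|\lambda|\le2-d/2$. In this subsection, we enlarge $I$ by $e^{-m}$ and $J$ by $1$ on each side.

\begin{Pro}\label{pro:poisson}
For disjoint rectangles $R_i=I_i\times J_i\subset I\times J$, the variables $\zeta(R_i)$ are asymptotically independent and Poisson, with means $\eta\mu(R_i)$.
\end{Pro}

\begin{proof}
Passing to a subsequence, we may assume that the means converge and that one of the following cases holds throughout.
\begin{itemize}
\item[(I)] $\ell\le h^\kappa$. We set $b=\lfloor h^{3\kappa}\rfloor$.
\item[(II)] $\ell>h^\kappa$. We set $b=\lfloor h^{\kappa/2}\rfloor$. By (a), $bN(I)\to0$. By (b) and (K1), $|I|\to0$.
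\end{itemize}
In both cases $\ell\tilde N(I)\le C$.

\emph{Step 1: blocks.} Let $n_0$ be uniform on $\iv{0,b-1}$ and independent of $V$. Put $n_k=n_0+kb$, and let $\F_k$ be generated by $n_0$ and $V_1,\dots,V_{n_k}$. Let $\zeta_k$ be the part of $\zeta$ that comes from the centers $x\in\iv{n_k+M+1,n_{k+1}-M}$. It is $\F_{k+1}$-measurable. Its local data $(\lambda,A)$ are independent of $\F_k$.

Centers $x\le2b$ give no point in $I\times J$. Any other center is omitted with probability $2M/b$. By~\eqref{eq:crude} and Lemma~\ref{le:basic}(4), the expected number of omitted points in $I\times J$ is at most
\[
C\,\frac Mb\,\tilde N(I)\,(\ell+M)\to0.
\]
By Lemma~\ref{le:basic}(3), the blocks with $n_k>h^2$ contribute a negligible expected number of points. We discard them.

Write $Z_k=\zeta_k(I\times J)$, $a_k=\esp[Z_k|\F_k]$ and $a_k^i=\esp[\zeta_k(R_i)|\F_k]$. We will prove that
\begin{gather}
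\esp\Big|\sum_ka_k^i-\eta\mu(R_i)\Big|\to0,\label{eq:P1}\\
\sum_k\esp[Z_k;\,Z_k\ge2]\to0,\qquad\sum_k\esp\,a_k^2\to0.\label{eq:P2}
\end{gather}

These limits imply the proposition. Indeed, keep each point of $R_i$ independently with probability $t_i$. Let $p_k$ be the conditional probability, given the past, that block $k$ contains a kept point. By~\eqref{eq:P1} and~\eqref{eq:P2},
\[
\sum_kp_k\to\lim\sum_it_i\,\eta\mu(R_i)\quad\text{and}\quad\max_kp_k\to0
\]
in probability. By Freedman's theorem on adapted events~\cite{Fr}, these two conditions imply that the number of blocks containing a kept point is asymptotically Poisson with this mean. The probability that no point is kept is $\esp\prod_i(1-t_i)^{\zeta(R_i)}+o(1)$. So the joint generating function has the required limit.

\emph{Step 2: proof of~\eqref{eq:P1}.} Let $\varpi(d\lambda,dA)$ be the intensity measure of the local data at one site. Its first marginal is $\tilde N$, restricted to $|\lambda|\le2-d/2$. By independence, $a_k^i=\int_{\lambda\in I_i}a_k^i(\lambda,A)\,d\varpi$, where
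\begin{equation}\label{eq:ak}
a_k^i(\lambda,A)=\sum_{n=0}^{b-2M-1}\pro'\big(2\log\|AT'_n(\lambda)U_k\|\in J_i\big),\qquad U_k=T_{n_k}(\lambda)(1,w(\lambda))^t.
\end{equation}
Here $T'_n$ is an independent copy of $T_n$, and $\pro'$ acts on this copy only. We claim that, uniformly in $(\lambda,A)$,
\begin{equation}\label{eq:claim}
\esp\Big|\sum_ka_k^i(\lambda,A)-\frac{|J_i|}{2\rho(\lambda)}\Big|=o(\ell).
\end{equation}
Integrating in $\varpi$ then gives~\eqref{eq:P1}, by Lemma~\ref{le:local} and the continuity of $\rho$. We now fix $\lambda$. By~\eqref{eq:dev}, w.o.p., all the increments of $k\mapsto2\sigma_{n_k}$ equal $2\rho b+O(b^{2/3})$.

In case (II), by~\eqref{eq:crude}, $a_k^i(\lambda,A)=(b-2M)\car_{J_i}(2\sigma_{n_k})$, unless $2\sigma_{n_k}$ is within $Cb$ of an endpoint of $J_i$. So, w.o.p., the sum is $(1+o(1))|J_i|/(2\rho)+O(b)$. As $b=o(\ell)$, this proves~\eqref{eq:claim}.

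In case (I), set $y_k=h-2\sigma_{n_k}$. We distinguish three kinds of blocks.

(i) Suppose that $y_k<-b^{3/4}$ or $y_k>2\rho b+b^{3/4}$. Since $\ell+M=o(b^{3/4})$, Lemma~\ref{le:basic}(3) shows that $a_k^i(\lambda,A)$ is negligible.

(ii) Suppose that $b^{3/4}\le y_k\le2\rho b-b^{3/4}$. Multiplying $U_k$ by a complex number of modulus one, write $U_k=p+iq$ with $p,q$ real and orthogonal, and $\|p\|\ge\|q\|$. The determinant is conserved, so $\|p\|\|q\|=s(\lambda)\le1$. On the other hand, $\|p\|\ge e^{h/3}$, and $AT'_n$ has condition number at most $e^{Cb}$. So replacing $U_k$ by $p$ changes the logarithm in~\eqref{eq:ak} by $o(1)$.

After this replacement, Lemma~\ref{le:basic}(3) allows us to extend the sum to all $n\ge0$, with a negligible error. Moreover,
\[
\tfrac12\inf J_i-\log(\|A\|\|p\|)\ge\tfrac12y_k-CM\to+\infty.
\]
Lemma~\ref{le:renew} thus gives $a_k^i(\lambda,A)=|J_i|/(2\rho)+o(\ell)$.

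(iii) For the remaining blocks, $y_k$ is within $b^{3/4}$ of $0$ or of $2\rho b$. Averaging over $n_0$ and using Lemma~\ref{le:basic}(4), their expected number is $O(b^{-1/4})$. By the same lemma, each contributes at most $C(\ell+M)$.

If there is no block of kind (iii), the estimate on the increments shows that there is exactly one block of kind (ii). This proves~\eqref{eq:claim}.

\emph{Step 3: proof of~\eqref{eq:P2}.} By~\eqref{eq:crude}, a local eigenvalue $\lambda$ of block $k$ can contribute to $Z_k$ only if $\dist(2\sigma_{n_k}(\lambda),J)\le Cb$. We condition on the local data of the block, whose law does not depend on $k$, and we average over $n_0$.

In case (II), Lemmas~\ref{le:basic}(4) and~\ref{le:minami} give
\[
\sum_k\esp[Z_k;\,Z_k\ge2]\le C\,\frac\ell b\,\esp[Z;\,Z\ge2]\le C\,\ell N(I)\,(|I|^\alpha+bN(I))+o(1)\to0.
\]
Moreover, $a_k\le b\tilde N(I)\to0$ and $\sum_k\esp a_k\le C$. This proves~\eqref{eq:P2} in this case.

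In case (I), the same conditioning gives
\[
\sum_k\esp[Z_k(Z_k-1)]\le\esp\sum\pi_b(\lambda,\lambda').
\]
The last sum runs over the ordered pairs of distinct local eigenpairs of one block with $\lambda,\lambda'\in I$. A block has at most $b^2$ local eigenpairs. Let $\delta=h^{-1/12}$. By Lemma~\ref{le:two}, the pairs with $|\lambda-\lambda'|\ge\delta$ contribute at most $Cb^4h^{-1/12}$.

For the other pairs, cover $I$ by intervals of length $2\delta$ whose left endpoints are $\delta$ apart. Apply Lemma~\ref{le:minami} to each of them and use (K1). The expected number of these pairs is at most $Cb^4\delta^\alpha+o(1)$. Both contributions tend to $0$, since $12\kappa<\alpha/12$.

Finally, $\sum_k\esp a_k^2$ is bounded by the same expression, with $\lambda$ and $\lambda'$ taken from two independent copies of a block. The distant pairs are treated as before. The expected number of close pairs is at most
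\[
b^2\,(\tilde N\otimes\tilde N)(|\lambda-\lambda'|<\delta)\le Cb^2\delta^\alpha\to0.
\]
This completes the proof of Proposition~\ref{pro:poisson}.
\end{proof}

\subsection{The proofs of Theorems~\ref{th:main} and~\ref{th:0}}\label{sec:main}
By Lemma~\ref{le:res}, w.o.p., the points $(\re z,S(z))$ in the window are the points $(\lambda_j,-\log\Gamma_j)$, up to an error $e^{-h/3}$ in the first coordinate and $o(1)$ in the second. By~\eqref{eq:apriori} and (c), the corresponding eigenvectors satisfy
\[
ch\le r_j\le\eta L'-c\sqrt{L'}\log^2h.
\]
If the nearest open end is the left one, then $S^+-S^-\to+\infty$ by~\eqref{eq:apriori0}. So $-\log\Gamma_j=S^-+o(1)$ by Lemma~\ref{le:width}. Conversely, by~\eqref{eq:apriori0}, a local eigenpair with $(\lambda,S^-)$ in the window has its center in the same range. It therefore gives such a resonance.

Thus the resonances attached to the left end are the points of $\zeta$ with $x\le\eta L'-M-1$, up to errors $e^{-cM}$ and $o(1)$ in the two coordinates. By Lemma~\ref{le:basic}(3) and (c), w.o.p. $\zeta$ has no other points in the window. These errors change the counts only if $\zeta$ has a point in one of finitely many thin rectangles along the sides of the $R_i$. The $\mu$-measure of these rectangles tends to $0$. By Proposition~\ref{pro:poisson}, this event has probability $o(1)$.

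This proves the theorem for $\bullet=\N$. For $\bullet=\Z$, the resonances attached to the right end are described by the mirror image of $\zeta$, with centers defined from the right. The two truncated processes depend on disjoint halves of the potential, so they are independent. Each contributes the mean $\mu(R_i)/2$. This proves Theorem~\ref{th:main}.

For Theorem~\ref{th:0}, take $I=[-2,2]$, $\ell$ fixed and large, and $h=|\log\varepsilon|-\ell/2$. Then use the change of variable $\Gamma=e^{-y}/\varepsilon$.\qed

\subsection{The proof of Theorem~\ref{th:zoom}}
Fix $A>0$ and let $I=\{E\in I_0;\ |N(E)-N(E_0)|\le A/\ell\}$. This interval is contained in $\Sigma$ and shrinks to $E_0$. For $0<y_1<y_2$, apply Theorem~\ref{th:main} with $J=2\eta\rho(E_0)\ell\,[y_1,y_2]$. Condition (c) holds if $\ell/L\to0$, and also if $\ell=L$ and $y_2<1$. Since $\rho$ is continuous, the rescaled measure $\mu$ converges to the Lebesgue measure. This proves point (1). It also proves point (2) on $D\times(0,1)$.

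Let $\ell=L$. It remains to control the resonances with $\re z\in I$ and rescaled height at least $1-\delta$. Take $h=\eta\rho(E_0)L$ in section~\ref{sec:red}, so that $H'=H_L$ and $h_*=+\infty$. The estimate~\eqref{eq:apriori} does not use (c). Together with Lemma~\ref{le:res}, it shows that these resonances come from eigenvalues within $e^{-h/3}$ of $I$, whose centers are within $2\delta L$ of $\eta L$.

Such an eigenvalue exists with probability at most $CA\delta+o(1)$. This follows from Lemma~\ref{le:local} if $\bullet=\Z$, and from~\eqref{eq:end} if $\bullet=\N$. Letting $\delta\to0$ completes the proof.\qed

\subsection{The proof of Theorem~\ref{th:edge}}
Take again $h=\eta\rho(E_0)L$, and let $I=\{E\in I_0;\ |N(E)-N(E_0)|\le A/\sqrt L\}$. Denote by $y$ the second rescaled coordinate. By~\eqref{eq:apriori}, w.o.p., only centers with $|x-\eta L|\le\sqrt L\log^2L$ give points with $y\ge-A$. If $\bullet=\N$, the centers $x>L-M$ may be discarded by~\eqref{eq:end}. Put $t=(x-\eta L)/\sqrt L$.

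Cut this range of centers into independent blocks of length $b=\lfloor L^{1/4}\rfloor$. By Lemma~\ref{le:minami}, $\esp[Z;Z\ge2]=o(b/\sqrt L)$ for each block. The centers within $M$ of the ends of the blocks make up a vanishing fraction. By Lemma~\ref{le:local} and the law of rare events, the points
\begin{equation}\label{eq:pt}
\big(\sqrt L\,[N(\lambda)-N(E_0)],\ t\big),\qquad(\lambda,\varphi)\in\Ec_x,\ \lambda\in I,
\end{equation}
converge to a Poisson process with intensity $1$. Here $t$ ranges over $\R$ if $\bullet=\Z$, and over $(-\infty,0)$ if $\bullet=\N$.

Let $L_1=\lfloor\eta L-L^{2/3}\rfloor$. By~\eqref{eq:crude} and~\eqref{eq:dev}, w.o.p.,
\[
\frac{S^--2\eta\rho(\lambda)L}{\sqrt L}=2\,\frac{\sigma_{L_1}(\lambda)-\rho(\lambda)L_1}{\sqrt L}+2\rho(\lambda)t+o(1).
\]
The energy $\lambda$ is independent of $V_1,\dots,V_{L_1}$. We replace $\lambda$ by $E_0$ on the right-hand side. By Lemma~\ref{le:basic}(5) and Chebyshev's inequality, the expected number of pairs for which this causes an error larger than $\delta(1+|t|)$ is at most
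\[
o(1)\,\tilde N(I)\sum_x\frac1{\delta^2(1+|t|)^2}\to0 .
\]
The same argument applies to $S^+$.

By (K3), $(\sigma_{L_1}(E_0)-\rho(E_0)L_1)/\sqrt L$ converges in law to $\varsigma\sqrt\eta\,G^-$. If $\bullet=\Z$, its mirror image converges to $\varsigma\sqrt\eta\,G^+$. The standard Gaussian variables $G^\pm$ and the limit of~\eqref{eq:pt} are independent, since they come from disjoint parts of the potential.

By Lemmas~\ref{le:res} and~\ref{le:width}, $S(z)=\min(S^-,S^+)+O(1)$. So the limit process is the image of the limit of~\eqref{eq:pt} under the map
\[
t\mapsto y=\begin{cases}2\varsigma G^-+2\rho(E_0)t&\text{if }\bullet=\N,\\[2pt]
\min\big(\sqrt2\,\varsigma G^-+2\rho(E_0)t,\ \sqrt2\,\varsigma G^+-2\rho(E_0)t\big)&\text{if }\bullet=\Z.\end{cases}
\]
In the first case, the image of $dt$ is $dy/(2\rho(E_0))$ on $\{y<2\varsigma G^-\}$. In the second, it is $dy/\rho(E_0)$ on $\{y<\varsigma(G^-+G^+)/\sqrt2\}$. This completes the proof of Theorem~\ref{th:edge}.\qed

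\end{document}
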